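\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\bz}{{\mathbb B}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\ulA}{\underline{A}}
\newcommand{\ulwhA}{\underline{\widehat{A}}}
\newcommand{\ulE}{\underline{\mathscr{E}}}
\newcommand{\ulwhE}{\underline{\widehat{\mathscr{E}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
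\newcommand{\wt}{\widetilde}

\begin{document}
\title[$H_\infty$-calculus for cone operators: a short proof]%
{A short proof of the bounded $H_\infty$-calculus\\ for cone differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Schrohe and Seiler on the bounded
$H_\infty$-calculus of parameter-elliptic cone differential operators. It uses no cone
pseudodifferential calculus and treats the Sobolev spaces of all real orders at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schrohe and Seiler proved in \cite{SS} that a closed extension of a differential operator on a
conic manifold has a bounded $H_\infty$-calculus as soon as it is parameter-elliptic in a sector
 $$\Lambda=\{re^{i\varphi}: r\ge0,\ \theta\le\varphi\le2\pi-\theta\},\qquad 0<\theta<\pi.$$
We give a short proof of this result; the precise statement is Theorem \ref{thm:hinfty}.
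It contains \cite[Theorem 5.2]{SS} and is slightly more general: the Sobolev order $s$ may be
negative, and the conormal symbol has to be invertible on one line instead of two.

Throughout, $\bz$ is a compact manifold whose boundary $X$ has dimension $n$, and
$(t,x)\in[0,1)\times X$ are collar coordinates. The operator $A$ has order $\mu\ge1$ and smooth
coefficients in the interior of $\bz$. On the collar, $A$ and its \textit{model cone operator}
$\wh A$ are given by
 $$A=t^{-\mu}\sum_{k=0}^\mu a_k(t)(-t\partial_t)^k,\qquad
   \wh A=t^{-\mu}\sum_{k=0}^\mu a_k(0)(-t\partial_t)^k,$$
where $a_k(t)$ is a differential operator of order at most $\mu-k$ on $X$, smooth up to $t=0$.
We regard $\wh A$ as an operator on $X^\wedge=(0,\infty)\times X$. All operators may act on
sections of a vector bundle, so symbols are matrices.

Let $T$ be densely defined, without spectrum in $\Lambda$, and with resolvent
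$O(|\lambda|^{-1})$ there. Then $T$ has a \textit{bounded $H_\infty$-calculus} if
 $$f(T)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)(\lambda-T)^{-1}\,d\lambda
   \qquad\text{satisfies}\qquad \|f(T)\|\le C\|f\|_\infty$$
for all bounded holomorphic $f$ on $\cz\setminus\Lambda$ that decay like some negative power of
$|\lambda|$. The calculus then extends to all bounded holomorphic functions, see \cite{KW}.
The integral involves the non-tangential boundary values of $f$. Replacing $f$ by
$f(\cdot+\eta)$ and letting $\eta\downarrow0$, we may assume that $f$ is continuous up to
$\partial\Lambda$.

The proof in \cite{SS} has four layers. The resolvent estimate in $L_2$ is imported from Gil,
Krainer and Mendoza \cite[Theorem 6.9]{GKM}. Next the resolvent is placed in Schulze's
parameter-dependent cone calculus, by means of parametrices for $A$ and its formal adjoint and a
kernel theorem for Green symbols. The case $s=0$ then follows from the work of Coriasco, Schrohe
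and Seiler \cite{CSS03,CSS07}, and the case $s>0$ by adapting arguments of Roidos and Schrohe
\cite{RS}. These techniques were carried over to boundary value problems in \cite{RSS}. For the
Dirichlet Laplacian on a cone there is also an approach through Green function estimates
\cite{CLW}.

None of these results is used below. We cut $\bz$ into dyadic pieces $t\approx2^{-k}$ by a
partition of unity $(\chi_k)$ and invert the principal symbol of $\lambda-A$ on each piece. This
gives a rough parametrix $Q(\lambda)$ whose Dunford integral is an ordinary pseudodifferential
operator of order zero. We then show that, for some $\eps>0$ and with $\rho=|\lambda|^{1/\mu}$,
\begin{equation}\label{eq:key}
 \big\|\chi_k\big((\lambda-\ulA)^{-1}-Q(\lambda)\big)\chi_j\big\|
 \le \frac{C}{|\lambda|}\,\vartheta(2^{-k}\rho)\,2^{-\eps|j-k|},\qquad
 \vartheta(x)=\min\{x^\eps,x^{-\eps}\},
\end{equation}
where $\ulA$ is the extension under consideration. The theorem follows by integrating in
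$\lambda$ and applying Young's inequality. The main observation behind \eqref{eq:key} is that the
$L_2$-estimate, written in suitable norms, survives a small change of the weight by a Neumann
series. We obtain the $L_2$-estimate itself by gluing $Q(\lambda)$ to the resolvent of the model
cone operator at the intermediate scale $t=\rho^{-1/2}$.

Several ideas are borrowed. Placing the $L_2$-resolvent between two smoothing remainders is the
device of \cite[Section 4]{SS}. The splitting into a pseudodifferential part and a remainder of
Hardy type goes back to \cite{CSS03}. Comparing rescaled singular functions of $A$ and $\wh A$
is an idea of \cite{GKM}. The treatment of $Q(\lambda)$ follows Seeley \cite{See}, see also
\cite{DSS}. Deriving off-diagonal decay by conjugating with weights is the method of Combes and
Thomas \cite{CT}.

Section \ref{sec:notation} fixes the notation and lists the textbook facts we need.
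Section \ref{sec:ext} describes the extensions and the ellipticity conditions.
The resolvent is constructed in weighted $L_2$-spaces in Section \ref{sec:L2}, and
Section \ref{sec:hinfty} contains the proofs of \eqref{eq:key} and of the main theorem.

\section{Notation and standard tools}\label{sec:notation}

We write $\spk{y}=(1+|y|^2)^{1/2}$. We fix a smooth function $\omega$ on $[0,\infty)$ which
equals $1$ on $[0,1/4]$ and has support in $[0,1/2)$, and we put $\omega_\rho(t)=\omega(\rho t)$.
The coordinate $t$ is extended from $\{t\le1/2\}$ to a smooth function on
$M=\mathrm{int}\,\bz$ which takes values in $(1/2,1]$ elsewhere.

\subsection{Function spaces}
In the variable $r=-\log t$, the manifold $M$ has a cylindrical end and
$X^\wedge=\rz\times X$. Choose an atlas of $M$ consisting of finitely many relatively compact
charts and the integer $r$-translates of finitely many product charts on the end. Let
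$(\varphi_\nu)$ be a subordinate partition of unity, and let $\psi_\nu$ be compactly supported
in the $\nu$-th chart with $\psi_\nu=1$ near $\supp\varphi_\nu$. We take both families to be
translation invariant far out on the end. For $s\in\rz$ and $1<p<\infty$, the space $H^s_p$ is
defined by the norm
 $$\|u\|_{s,p}=\Big(\sum_\nu\|\varphi_\nu u\|^p_{H^s_p(\rz^{n+1})}\Big)^{1/p}.$$
This is the usual Bessel potential space of $M$, cf.\ \cite[Chapter 7]{Tri}, and the weighted
spaces of \cite{SS} are
 $$\calH^{s,\gamma}_p(\bz)=t^{\gamma-\frac{n+1}2}H^s_p.$$
We write $H^s=H^s_2$, and $\|\cdot\|$ is the norm of $L_2=H^0$, taken with respect to
$\frac{dt}t\,dx$ on the end. The same notation is used on the cylinder $X^\wedge$. The space
$\calK^{k,\gamma}_2(X^\wedge)$ agrees with $t^{\gamma-\frac{n+1}2}H^k(X^\wedge)$ for bounded $t$,
and with the Sobolev space of order $k$ of a conical metric for large $t$. Its structure at
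infinity will play no role.

A family of differential operators is called \textit{uniform} if the coefficients in the above
charts, and each of their derivatives, are uniformly bounded. Examples are $t^\mu A$, the
restriction of $t^{\mu-1}(A-\wh A)$ to $\{t\le1/2\}$, and multiplication by $\omega_\rho$,
$\rho\ge1$.

\subsection{Dyadic blocks}
Let $t_j=2^{-j}$, and let $\chi_j=\chi(t/t_j)$, $j\ge0$, be a partition of unity on $M$ with
$\supp\chi\subset(1/2,2)$. By the definition of the norm and Sobolev's embedding theorem,
\begin{align}
 \|u\|_{s,p}^p&\simeq\sum\nolimits_j\|\chi_ju\|_{s,p}^p,\label{eq:loc}\\
 \|\chi_ju\|_{s',p'}&\le C\|\chi_ju\|_{s,p}\qquad(s\ge s'+n+1,\quad 1<p,p'<\infty),
 \label{eq:sob}
\end{align}
uniformly in $j$. The \textit{blocks} of an operator $T$ are $T_{kj}=\chi_kT\chi_j$. We call $T$
\textit{banded} if $T_{kj}=0$ whenever $|j-k|$ exceeds a fixed constant. Note that
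 $$(TT')_{kj}=\sum_{|i-i'|\le1}T_{ki}T'_{i'j},\qquad
   \chi_kTu=\sum_{|j-j'|\le1}T_{kj}\chi_{j'}u.$$
Thus, if the blocks have norm $O(2^{-\eps|j-k|})$, \textit{Young's inequality} bounds the
$\ell^p$-norm of the norms of the pieces $\chi_kTu$ by that of the pieces $\chi_ju$. By
\eqref{eq:loc}, such a bound in $\scrL(H^s_p)$ for the blocks gives a bound in $\scrL(H^s_p)$
for $T$.

\subsection{Pseudodifferential operators}
Let $S^m$ be the H\"ormander class $S^m_{1,0}$ on $\rz^{n+1}$, with estimates uniform in the
space variable. Besides interior elliptic estimates we use the following two facts.
\begin{itemize}
\item[(P1)] If $a\in S^m$ and $b\in S^{m'}$, then $\op(a)\op(b)-\op(ab)$ has a symbol in
 $S^{m+m'-1}$, and $\op(a):H^{s+m}_p(\rz^{n+1})\to H^s_p(\rz^{n+1})$ is bounded for $s\in\rz$,
 $1<p<\infty$. The bounds depend only on finitely many seminorms of the symbols
 \cite[Chapters II and XI]{Tay}.
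\item[(P2)] If $P(\xi)$ is a differential operator of order $\mu$ on $X$ which is elliptic with
 parameter $\xi\in\rz$, then
 $\sum_{k=0}^\mu\spk{\xi}^{\mu-k}\|y\|_{H^k(X)}\le C\|P(\xi)y\|_{L_2(X)}$ for large $|\xi|$
 \cite[\S9]{Shu}.
\end{itemize}

\section{Closed extensions and parameter-ellipticity}\label{sec:ext}

\subsection{The extensions}
We recall the setting of \cite[Sections 3 and 4]{SS}. Fix $\gamma\in\rz$ and put
$\kappa=\frac{n+1}2-\gamma$. Let $\sigma_\psi^\mu(A)$ be the principal symbol of $A$ and
$\wt\sigma^\mu_\psi(A)=\lim_{t\to0}t^\mu\sigma^\mu_\psi(A)(t,x,t^{-1}\tau,\xi)$ the rescaled
one. Both are assumed invertible off the zero section. The conormal symbols are
 $$f_\ell(z)=\frac1{\ell!}\sum_{k=0}^\mu(\partial_t^\ell a_k)(0)\,z^k .$$
The inverse of $f_0$ is meromorphic, with finitely many poles in each vertical strip and
principal parts of finite rank with smooth range. Define $g_0=1$ and $g_1,g_2,\ldots$ by
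\begin{equation}\label{eq:rec}
 \sum_{\ell=0}^kf_{k-\ell}(z-\ell)\,g_\ell(z)=0,\qquad k\ge1.
\end{equation}
Let $\sigma$ be a pole of $f_0^{-1}$ with $\kappa-\mu<\re\sigma<\kappa$, and let
$\mu_\sigma=\lfloor\re\sigma+\mu-\kappa\rfloor$. Let $h$ be the principal part at $\sigma$ of
$f_0^{-1}(z)\int_0^\infty t^{z}u\,\frac{dt}t$, where $u$ runs through
$C^\infty_{\mathrm{comp}}(X^\wedge)$, and put
 $$\wh e=\res_{z=\sigma}t^{-z}h(z),\qquad
   e=\sum_{\ell=0}^{\mu_\sigma}t^\ell\res_{z=\sigma}t^{-z}g_\ell(z)h(z).$$
The functions $\wh e$ form a finite-dimensional space $\wh\scrE_\sigma$. Since $\wh e$
determines $h$, we obtain a linear map $\wh e\mapsto e$ on
$\wh\scrE=\bigoplus_\sigma\wh\scrE_\sigma$. Inspecting the lowest power of $t$ shows that it is
injective; its range is called $\scrE$. In what follows, $e$ and $\wh e$ always correspond to
each other under this map.

Given a subspace $\ulE\subset\scrE$, let $\ulwhE=\{\wh e:e\in\ulE\}$. The extensions $\ulA$ in
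$\calH^{s,\gamma}_p(\bz)$ and $\ulwhA$ in $\calK^{0,\gamma}_2(X^\wedge)$ have the domains
 $$\scrD(\ulA)=\calH^{s+\mu,\gamma+\mu}_p(\bz)\oplus\omega\ulE,\qquad
   \scrD(\ulwhA)=\calK^{\mu,\gamma+\mu}_2(X^\wedge)\oplus\omega\ulwhE .$$
These do not change if $\omega$ is replaced by $\omega_\rho$, $\rho\ge1$. From now on we assume:
\begin{itemize}
\item[(E1)] Off the zero section, neither $\sigma^\mu_\psi(A)$ nor $\wt\sigma^\mu_\psi(A)$ has
 an eigenvalue in $\Lambda$.
\item[(E2)] $f_0(z)$ is invertible on the line $\re z=\kappa-\mu$.
\item[(E3)] For large $\lambda\in\Lambda$, the inverse $(\lambda-\ulwhA)^{-1}$ exists and has
 norm $O(|\lambda|^{-1})$ in $\scrL(\calK^{0,\gamma}_2(X^\wedge))$.
\end{itemize}
These are the conditions of \cite{SS}, except that there $f_0$ is also required to be invertible
on the line $\re z=\kappa$.

\subsection{Removing the weight}
We replace $A$ and $\wh A$ by $t^\kappa At^{-\kappa}$ and $t^\kappa\wh At^{-\kappa}$. This
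preserves the principal symbols, turns $f_\ell(z)$ into $f_\ell(z+\kappa)$, and multiplies
$e$ and $\wh e$ by $t^\kappa$. Afterwards $\ulA$ acts in $H^s_p$ with domain
$t^\mu H^{s+\mu}_p\oplus\omega\ulE$, the line in (E2) is $\re z=-\mu$, and the poles satisfy
$-\mu<\re\sigma<0$. Condition (E3) now holds in the space
$K=t^\kappa\calK^{0,\gamma}_2(X^\wedge)$, whose norm is equivalent to $\|\cdot\|$ on
$\{t\le1\}$. We keep this normalization for the rest of the paper.

Let $D$ stand for any product of $t\partial_t$ and smooth derivatives along $X$. We need three
properties of the singular functions.
\begin{itemize}
\item[(S1)] $\wh\scrE_\sigma$ is invariant under dilations of $t$ and is annihilated by $\wh A$.
 Its elements are finite sums of terms $c(x)t^{-\sigma}\log^kt$ with smooth $c$.
\item[(S2)] For $\wh e\in\wh\scrE_\sigma$, the difference $e-\wh e$ is a finite sum of terms
 $c(x)t^{\ell-\sigma}\log^kt$ with smooth $c$ and $\ell\ge1$.
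\item[(S3)] There is a $\delta>0$ such that $DAe=O(t^\delta)$ as $t\to0$, for all $e\in\scrE$
 and all $D$.
\end{itemize}
The first two are read off from the definition, since $f_0h$ is holomorphic at $\sigma$. For
(S3), expand the coefficients of $A$ by Taylor's formula. By \eqref{eq:rec}, the terms of order
$t^{k-\mu-\sigma}$ in $Ae$ cancel for $k\le\mu_\sigma$, and $\mu_\sigma+1-\mu-\re\sigma>0$.

\subsection{Rescaled singular functions}
From here on $\lambda\in\Lambda$ and $\rho=|\lambda|^{1/\mu}$. Constants never depend on
$\lambda$ or on the indices $j,k,\nu$. For $e\in\scrE$ we put
 $$|e|_\rho=\rho^\mu\|\wh e\,\|_{L_2(\{t<1/\rho\})}.$$
We fix $0<\delta\le1/4$ such that (S3) holds and $\delta<-\re\sigma<\mu-\delta$ for all the
poles $\sigma$ above.

\begin{lemma}\label{lem:sing}
For $\rho\ge1$ and $e\in\scrE$,
\begin{itemize}
\item[(a)] $\rho^\mu|\omega_\rho e|+|(\lambda-A)\omega_\rho e|\le C(\rho t)^\delta|e|_\rho$
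 pointwise,
\item[(b)] $\|(\lambda-A)\omega_\rho e-(\lambda-\wh A)\omega_\rho\wh e\,\|
 \le C\rho^{-\delta}|e|_\rho$,
\item[(c)] $\|t^{-\mu}(1-\omega_\rho)\wh e\,\|_{H^\mu(X^\wedge)}\le C|e|_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\wh e(t)=\rho^{-\mu}\wh e_0(\rho t)$. Then $\wh e_0\in\wh\scrE$ and $|e_0|_1=|e|_\rho$.
The projections onto the spaces $\wh\scrE_\sigma$ commute with dilations, and all norms on
$\wh\scrE$ are equivalent. So we may assume that $\wh e\in\wh\scrE_\sigma$ and $|e|_\rho=1$.
Put $d=-\re\sigma$. Since $d<\mu$ and the norm of $H^\mu(X^\wedge)$ is dilation invariant, (c)
follows. Moreover,
 $$|e|_1=\rho^{-\mu}\|\wh e_0\|_{L_2(\{t<\rho\})}\le C\rho^{d+\delta-\mu}\le C.$$
For $\rho t\le1/2$, properties (S1)--(S3) therefore give
\begin{align*}
 \rho^\mu|D\wh e\,|&\le C(\rho t)^\delta,\\
 \rho^\mu|D(e-\wh e\,)|&\le C\rho^\mu t^{d+1-\delta}|e|_1
   \le C\rho^{2\delta-1}(\rho t)^{d+1-\delta}\le C\rho^{-\delta}(\rho t)^\delta,\\
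 |Ae|&\le Ct^\delta|e|_1\le C\rho^{-\delta}(\rho t)^\delta.
\end{align*}
We have $(\lambda-\wh A)\omega_\rho\wh e=\lambda\omega_\rho\wh e-[\wh A,\omega_\rho]\wh e$, and
the difference in (b) equals
 $$\lambda\omega_\rho(e-\wh e\,)-\omega_\rho Ae-[A,\omega_\rho](e-\wh e\,)
   -[A-\wh A,\omega_\rho]\wh e .$$
The commutators are supported where $t\simeq1/\rho$. They are uniform operators multiplied by
$\rho^\mu$, and the last one even by $\rho^{\mu-1}$. Hence the first expression is
$O((\rho t)^\delta)$ and the second is $O(\rho^{-\delta}(\rho t)^\delta)$. Both vanish for
$\rho t\ge1/2$. This proves (a) and (b).
\end{proof}

\section{The resolvent in weighted $L_2$-spaces}\label{sec:L2}

\subsection{A local parametrix}
Only (E1) is needed in this subsection. Note that $\cz\setminus\Lambda$ is stable under adding,
and multiplying by, positive numbers. In particular, $\Lambda-c\subset\Lambda$ for $c\ge0$.

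\begin{lemma}\label{lem:Q}
There are banded operators $Q$, $\Pi$, $\wt\Pi$ on the distributions on $M$, depending on
$\lambda\in\Lambda$, such that
 $$(\lambda-A)Q=1-\Pi,\qquad Q(\lambda-A)=1-\wt\Pi,$$
and such that, for all $s\in\rz$ and $1<p<\infty$,
\begin{itemize}
\item[(a)] $\|Q_{kj}\|_{\scrL(H^s_p,H^{s+m}_p)}\le Ct_k^\mu\spk{\rho t_k}^{m-\mu}$ for
 $0\le m\le\mu$,
\item[(b)] $\Pi_{kj}$ and $\wt\Pi_{kj}$ have norm at most $C\spk{\rho t_k}^{-1/2}$ in
 $\scrL(H^s_p,H^{s+1/2}_p)$,
\item[(c)] $\big\|\int_{\partial\Lambda}f(\lambda)Q(\lambda-c)\,d\lambda\big\|_{\scrL(H^s_p)}
 \le C\|f\|_\infty$ for $c\ge0$ and $f$ as in Section \ref{sec:intro}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau_\nu$ be a value of $t$ on the $\nu$-th chart. Let $A_\nu$ be $\tau_\nu^\mu A$ written
in this chart, with coefficients cut off outside a neighborhood of $\supp\psi_\nu$. The $A_\nu$
form a uniform family. Let $b_\nu(y,\xi)$ be the principal symbol of $A_\nu$ plus the identity
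matrix.

By (E1) and the compactness of $\bz$, the values of the principal symbols for
$y\in\supp\psi_\nu$ and $|\xi|=1$ lie in one compact set of matrices without eigenvalues in
$\Lambda$. Hence the same is true of the matrices $\spk\xi^{-\mu}b_\nu(y,\xi)$ for
$y\in\supp\psi_\nu$ and all $\xi$. Choose a contour $\calC$ in $\cz\setminus\Lambda$ which
surrounds the eigenvalues of all matrices in the latter compact set. Then
$q_\nu(\zeta)=\psi_\nu\,(\zeta-b_\nu)^{-1}$ satisfies
\begin{equation}\label{eq:symb}
 |\partial_y^\beta\partial_\xi^\alpha q_\nu(\zeta)|
 \le C_{\alpha\beta}(\spk\xi^\mu+|\zeta|)^{-1}\spk\xi^{-|\alpha|},\qquad
 \zeta\in\Lambda\cup\spk\xi^\mu\calC .
\end{equation}
Take $\zeta=\tau_\nu^\mu\lambda$ and define
 $$Q=\sum\nolimits_\nu\tau_\nu^\mu\op(q_\nu)\varphi_\nu .$$
By \eqref{eq:symb}, the seminorms of $q_\nu$ in $S^{-m}$ are $O(\spk{\rho\tau_\nu}^{m-\mu})$ for
$0\le m\le\mu$, so (P1) gives (a). Since $(\zeta-b_\nu)q_\nu=q_\nu(\zeta-b_\nu)=\psi_\nu$, the
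remainders are
\begin{align*}
 \Pi&=\sum\nolimits_\nu\big(A_\nu\op(q_\nu)-\op(b_\nu q_\nu)\big)\varphi_\nu,\\
 \wt\Pi&=\sum\nolimits_\nu\Big(\big(\op(q_\nu)A_\nu-\op(q_\nu b_\nu)\big)\varphi_\nu
   -\op(q_\nu)[A_\nu,\varphi_\nu]\Big).
\end{align*}
Now (P1) with $m=\mu-\frac12$ gives (b). All summands have kernels supported in
$\supp\psi_\nu\times\supp\varphi_\nu$, so the three operators are banded.

By Cauchy's formula, the integral in (c) equals $\sum_\nu\op(F_\nu)\varphi_\nu$, where
 $$F_\nu=2\pi i\,\psi_\nu f(c+\tau_\nu^{-\mu}b_\nu)
   =\int_{\spk\xi^\mu\calC}f(c+\tau_\nu^{-\mu}\zeta)\,q_\nu(\zeta)\,d\zeta .$$
The contour has length $C\spk\xi^\mu$ and can be kept fixed locally in $(y,\xi)$. So
\eqref{eq:symb} bounds each seminorm of $F_\nu$ in $S^0$ by $C\|f\|_\infty$, and (P1) gives (c).
\end{proof}

\subsection{The model cone operator}
On $W=t^\mu H^\mu$ and on $W\times\ulE$ we use the norms
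 $$\|v\|_\rho=\rho^\mu\|v\|+\|t^{-\mu}v\|_{\mu,2},\qquad
   \|(v,e)\|_\rho=\|v\|_\rho+|e|_\rho .$$
Functions supported in $\{t\le1/2\}$ are regarded as functions on both $M$ and $X^\wedge$.

\begin{lemma}\label{lem:model}
Let $\rho$ be large and let $g\in L_2$ be supported in $\{t\le1/2\}$. Write
$(\lambda-\ulwhA)^{-1}g=v+\omega_\rho\wh e$ according to the decomposition of $\scrD(\ulwhA)$.
Then $\|(\omega v,e)\|_\rho\le C\|g\|$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:mellin}
 \|t^{-\mu}w\|_{H^\mu(X^\wedge)}\le C\|\wh Aw\|,\qquad w\in t^\mu H^\mu(X^\wedge).
\end{equation}
Indeed, the Fourier transform in $r$ turns $\wh At^\mu=f_0(\partial_r-\mu)$ into
$f_0(i\xi-\mu)$. By (E1) this operator satisfies the estimate in (P2) for large $|\xi|$. By
(E2) and compactness it does so for all $\xi\in\rz$, and Plancherel's theorem gives
\eqref{eq:mellin}.

Let $u=v+\omega_\rho\wh e$. By (E3), $\rho^\mu\|u\|_K+\|\wh Au\|_K\le C\|g\|$. The interior
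elliptic estimate bounds $\|[\wh A,\omega]u\|$ by $C(\|u\|_K+\|\wh Au\|_K)$, so that
 $$\rho^\mu\|\omega u\|+\|\wh A(\omega u)\|\le C\|g\| .$$
By Lemma \ref{lem:sing}(c), the function
$w=\omega u-\wh e=\omega v-(1-\omega_\rho)\wh e$ belongs to $t^\mu H^\mu(X^\wedge)$. Since
$\wh Aw=\wh A(\omega u)$, we obtain $\|t^{-\mu}w\|_{H^\mu(X^\wedge)}\le C\|g\|$ from
\eqref{eq:mellin}. As $\rho^\mu\le t^{-\mu}$ for $t<1/\rho$, it follows that
 $$|e|_\rho\le\rho^\mu\|\omega u\|+\|t^{-\mu}w\|\le C\|g\| .$$
Finally, $\omega v=\omega u-\omega_\rho\wh e$ gives $\rho^\mu\|\omega v\|\le C\|g\|$, while
$\omega v=w+(1-\omega_\rho)\wh e$ and Lemma \ref{lem:sing}(c) give
$\|t^{-\mu}\omega v\|_{\mu,2}\le C\|g\|$.
\end{proof}

\subsection{Construction of the resolvent}
For the weight $\tau=0$, the next theorem recovers the resolvent estimate of
\cite[Theorem 6.9]{GKM} under the present assumptions.

\begin{theorem}\label{thm:L2}
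There exist $0<\eps\le\delta/2$ and $\rho_0\ge1$ with the following property. For
$\rho\ge\rho_0$, $|\tau|\le\eps$ and $g\in t^\tau L_2$, the equation
$(\lambda-A)(v+\omega_\rho e)=g$ has a unique solution $(v,e)\in t^\tau W\times\ulE$, and
\begin{equation}\label{eq:L2}
 \|(\rho t)^{-\tau}v\|_\rho+|e|_\rho\le C\|(\rho t)^{-\tau}g\| .
\end{equation}
\end{theorem}

\begin{proof}
We begin with $\tau=0$ and put
 $$L(v,e)=(\lambda-A)(v+\omega_\rho e),\qquad
   \wh L(v,e)=(\lambda-\wh A)(v+\omega_\rho\wh e\,).$$
Let $\rho\ge16$, $\phi=\omega_{\sqrt\rho}$ and $\phi_1=\omega_{\sqrt\rho/2}$. Each function in
the list $\omega_\rho,\phi,\phi_1,\omega$ equals $1$ near the support of its predecessor. For
$\phi'\in\{\phi,\phi_1\}$, $v\in W$, $e\in\ulE$ and $g\in L_2$ we claim that
\begin{gather}
 \|[A,\phi']v\|+\|[\wh A,\phi']v\|\le C\rho^{-\delta}\|v\|_\rho,\label{eq:comm}\\
 \|(L-\wh L)(\phi'v,e)\|\le C\rho^{-\delta}\|(v,e)\|_\rho,\label{eq:freeze}\\
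 \|Qg\|_\rho\le C\|g\|,\quad \|\Pi(1-\phi)g\|\le C\rho^{-\delta}\|g\|,\quad
 \|\wt\Pi(1-\phi)v\|_\rho\le C\rho^{-\delta}\|v\|_\rho .\label{eq:far}
\end{gather}
The commutators have order $\mu-1$ and are supported where $t\simeq\rho^{-1/2}$. Let $\chi'$ be
a sum of boundedly many $\chi_j$ which equals $1$ near this region. By interpolation, the left
side of \eqref{eq:comm} is at most
 $$C\rho^{\mu/2}\|\chi'v\|_{\mu,2}^{1-1/\mu}\|\chi'v\|^{1/\mu}
   \le C\rho^{\mu/2}(\rho^{-\mu/2})^{1-1/\mu}(\rho^{-\mu})^{1/\mu}\|v\|_\rho
   =C\rho^{-1/2}\|v\|_\rho .$$
Estimate \eqref{eq:freeze} follows from Lemma \ref{lem:sing}(b), because $t^{\mu-1}(A-\wh A)$ is
uniform and $t\le\rho^{-1/2}$ on $\supp\phi'$. Finally, \eqref{eq:far} follows from Lemma
\ref{lem:Q}(a),(b), because $\rho t\ge\sqrt\rho/4$ on $\supp(1-\phi)$ and $\delta\le1/4$.

\textbf{Existence.} Given $g\in L_2$, write $(\lambda-\ulwhA)^{-1}\phi g=v+\omega_\rho\wh e$ and
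set
 $$Tg=\big(\phi_1v+Q(1-\phi)g,\;e\big).$$
Lemma \ref{lem:model} and \eqref{eq:far} show that $\|Tg\|_\rho\le C\|g\|$. Moreover,
 $$LTg-g=(L-\wh L)(\phi_1\omega v,e)-[\wh A,\phi_1]\omega v-\Pi(1-\phi)g .$$
By Lemma \ref{lem:model} and \eqref{eq:comm}--\eqref{eq:far}, this has norm at most
$C\rho^{-\delta}\|g\|$. So for large $\rho$ the operator $T(LT)^{-1}$ is a uniformly bounded
right inverse of $L$.

\textbf{Uniqueness.} Suppose that $L(v,e)=0$ and $\|(v,e)\|_\rho=1$. Then
 $$(\lambda-A)(1-\phi)v=-L(\phi v,e)=[A,\phi]v .$$
By \eqref{eq:comm} and \eqref{eq:freeze} we have $\|\wh L(\phi v,e)\|\le C\rho^{-\delta}$, so
Lemma \ref{lem:model} gives $\|(\phi v,e)\|_\rho\le C\rho^{-\delta}$. Also
$(1-\phi)v=Q[A,\phi]v+\wt\Pi(1-\phi)v$, so $\|(1-\phi)v\|_\rho\le C\rho^{-\delta}$ by
\eqref{eq:comm} and \eqref{eq:far}. Together these give $1\le C\rho^{-\delta}$, which is false
for large $\rho$.

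\textbf{Changing the weight.} For $|\tau|\le\delta/2$ define $L_\tau:W\times\ulE\to L_2$ by
 $$L_\tau(v,e)=(\rho t)^{-\tau}(\lambda-A)\big((\rho t)^\tau v+\omega_\rho e\big).$$
Then
 $$(L_\tau-L)(v,e)=(A-t^{-\tau}At^\tau)v+\big((\rho t)^{-\tau}-1\big)(\lambda-A)\omega_\rho e .$$
The operator $A-t^{-\tau}At^\tau$ is $\tau t^{-\mu}$ times a uniform operator. For $0<x\le1$ we
have $|x^{-\tau}-1|\le|\tau|\,|\log x|\,x^{-\delta/2}$. Together with Lemma \ref{lem:sing}(a),
this yields
 $$\|(L_\tau-L)(v,e)\|\le C|\tau|\,\|(v,e)\|_\rho .$$
By a Neumann series, $L_\tau$ has a uniformly bounded inverse for $|\tau|\le\eps$ if $\eps$ is
small enough. This is the assertion.
\end{proof}

The spaces $t^\tau W$ and $t^\tau L_2$ grow as $\tau$ decreases. By uniqueness, the solution
therefore does not depend on $\tau$. For $g\in t^{-\eps}L_2$ we write $Vg=v$ and
$R_0g=v+\omega_\rho e$.

\begin{corollary}\label{cor:blocks}
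For $\rho\ge\rho_0$ we have, with norms taken in $\scrL(L_2)$,
 $$\|(t^{-\mu}V)_{kj}\|\le C\,2^{-\eps|j-k|},\qquad
   \|(R_0)_{kj}\|\le C|\lambda|^{-1}(\rho t_k)^\eps\,2^{-\eps|j-k|}.$$
\end{corollary}

\begin{proof}
Choose $\tau=\pm\eps$ such that $(t_k/t_j)^\tau=2^{-\eps|j-k|}$. Apply \eqref{eq:L2} to
$\chi_jg$ with $\|g\|=1$. This gives
 $$(\rho^\mu+t_k^{-\mu})\|\chi_kv\|\le C(t_k/t_j)^\tau,\qquad |e|_\rho\le C(\rho t_j)^{-\tau}.$$
Since $(\rho^\mu+t_k^{-\mu})^{-1}\le|\lambda|^{-1}(\rho t_k)^\eps$, the contribution of $v$
satisfies both estimates. The function $\chi_k\omega_\rho e$ vanishes unless $\rho t_k\le1$. In
that case Lemma \ref{lem:sing}(a) bounds its norm by
$C|\lambda|^{-1}(\rho t_k)^{\delta-\tau}(t_k/t_j)^\tau$, and $\delta-\tau\ge\eps$.
\end{proof}

\section{Resolvent estimates in $L_p$ and the $H_\infty$-calculus}\label{sec:hinfty}

\begin{theorem}\label{thm:resolvent}
Let $s\in\rz$ and $1<p<\infty$. For $\lambda\in\Lambda$ with $\rho\ge\rho_0$, the operator
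 $$\lambda-\ulA:t^\mu H^{s+\mu}_p\oplus\omega\ulE\longrightarrow H^s_p$$
is invertible, and \eqref{eq:key} holds in $\scrL(H^s_p)$. In particular,
$\|(\lambda-\ulA)^{-1}\|_{\scrL(H^s_p)}\le C|\lambda|^{-1}$.
\end{theorem}

\begin{proof}
Fix an integer $N\ge2(|s|+\mu+n+1)$ and put $Q_N=Q(1+\Pi+\dots+\Pi^{N-1})$. Computing
$Q(\lambda-A)Q$ in two ways shows that $Q\Pi=\wt\Pi Q$. Hence
 $$(\lambda-A)Q_N=1-\Pi^N,\qquad Q_N(\lambda-A)=1-\wt\Pi^N .$$
By Lemma \ref{lem:Q}, $Q_N$ maps $H^s_p$ to $t^\mu H^{s+\mu}_p$ and $L_2$ to $W$. By Lemma
\ref{lem:Q}(b) and \eqref{eq:sob}, the $(k,j)$-blocks of the banded operators $\Pi^N$ and
$\wt\Pi^N$ have norm $O(\spk{\rho t_k}^{-1})$ as maps
\begin{equation}\label{eq:smooth}
 H^s_p\to L_2,\qquad L_2\to H^{s+\mu}_p,\qquad H^{s+\mu}_p\to H^\mu .
\end{equation}
We also recall from (S1)--(S3) that $(\lambda-A)\omega_\rho e\in H^s_p\cap L_2$ for
$e\in\scrE$.

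\textbf{Injectivity.} Let $v+\omega_\rho e$ be in the kernel, with $v\in t^\mu H^{s+\mu}_p$.
Then $(\lambda-A)v\in L_2$, and
\begin{equation}\label{eq:reg}
 v=Q_N(\lambda-A)v+\wt\Pi^Nv .
\end{equation}
The first term lies in $W$. By \eqref{eq:smooth}, the pieces $\chi_kt^{-\mu}\wt\Pi^Nv$ are
bounded in $H^\mu$, so the second term lies in $t^{-\eps}W$. Theorem \ref{thm:L2} with
$\tau=-\eps$ gives $(v,e)=0$.

\textbf{Surjectivity.} Let $g\in H^s_p$. By \eqref{eq:smooth}, the sequence
$(\|\chi_j\Pi^Ng\|)_j$ is in $\ell^p$. In particular $\Pi^Ng\in t^{-\eps}L_2$, and
 $$u=Q_Ng+R_0\Pi^Ng$$
solves $(\lambda-A)u=g$. Write $R_0\Pi^Ng=v+\omega_\rho e$. By Corollary \ref{cor:blocks} and
Young's inequality, $(\|\chi_kt^{-\mu}v\|)_k$ is in $\ell^p$. Moreover,
$(\lambda-A)v=\Pi^Ng-(\lambda-A)\omega_\rho e$ lies in $H^s_p$. Now \eqref{eq:reg} and
\eqref{eq:smooth} show that $v\in t^\mu H^{s+\mu}_p$. So $u$ belongs to the domain. The inverse
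is bounded by the open mapping theorem.

\textbf{The estimate.} Inserting $R_0=Q_N+\wt\Pi^NR_0$ into the formula for $u$, we find
 $$(\lambda-\ulA)^{-1}-Q=\sum_{i=1}^{2N-1}Q\Pi^i+\wt\Pi^NR_0\Pi^N .$$
The sum over $i$ is banded. By Lemma \ref{lem:Q}(a),(b), its $(k,j)$-block has norm at most
 $$Ct_k^\mu\spk{\rho t_k}^{-\mu-1/2}\le C|\lambda|^{-1}\vartheta(\rho t_k)$$
in $\scrL(H^s_p)$. By \eqref{eq:smooth} and Corollary \ref{cor:blocks}, the $(k,j)$-block of the
last term has norm at most
 $$C\spk{\rho t_k}^{-1}|\lambda|^{-1}(\rho t_k)^\eps\,2^{-\eps|j-k|}
   \le C|\lambda|^{-1}\vartheta(\rho t_k)\,2^{-\eps|j-k|}.$$
This proves \eqref{eq:key}. The last assertion follows from Young's inequality, since
$\vartheta\le1$ and $\|Q\|_{\scrL(H^s_p)}\le C|\lambda|^{-1}$ by Lemma \ref{lem:Q}(a).
\end{proof}

We state the main theorem for the original weight $\gamma$.

\begin{theorem}\label{thm:hinfty}
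Assume {\rm(E1)}, {\rm(E2)} and {\rm(E3)}. Let $s\in\rz$ and $1<p<\infty$, and consider $\ulA$ in
$\calH^{s,\gamma}_p(\bz)$ with domain $\calH^{s+\mu,\gamma+\mu}_p(\bz)\oplus\omega\ulE$. There is
a $c_0\ge0$, independent of $s$ and $p$, such that $\ulA+c$ has no spectrum in $\Lambda$ for
$c\ge c_0$. For every $c\ge0$ for which $\ulA+c$ has no spectrum in $\Lambda$, this operator has
a bounded $H_\infty$-calculus on $\calH^{s,\gamma}_p(\bz)$.
\end{theorem}

\begin{proof}
As before we remove the weight and work in $H^s_p$. For $\lambda\in\Lambda$ we have
$\lambda-c\in\Lambda$ and $|\lambda-c|\ge c\sin\theta$. By Theorem \ref{thm:resolvent} we can
therefore take $c_0=\rho_0^\mu/\sin\theta$. The same theorem gives the required decay of the
resolvent. The domain is dense because it contains $C^\infty_{\mathrm{comp}}(M)$.

Let $G(\lambda)=(\lambda-c-\ulA)^{-1}-Q(\lambda-c)$. In view of Lemma \ref{lem:Q}(c), it remains
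to estimate $\int_{\partial\Lambda}f(\lambda)G(\lambda)\,d\lambda$. On the compact part of
$\partial\Lambda$ where $|\lambda|\le2c+2\rho_0^\mu$, the function $G$ is bounded in
$\scrL(H^s_p)$, so this part contributes at most $C\|f\|_\infty$. On the remaining part $\Gamma$
we have $|\lambda-c|\simeq|\lambda|$ and $|\lambda-c|\ge\rho_0^\mu$. Hence \eqref{eq:key} gives
\begin{align*}
 \Big\|\chi_k\int_\Gamma f(\lambda)G(\lambda)\,d\lambda\;\chi_j\Big\|_{\scrL(H^s_p)}
 &\le C\|f\|_\infty\,2^{-\eps|j-k|}\int_0^\infty\vartheta(t_kx^{1/\mu})\,\frac{dx}x\\
 &=\frac{2\mu}{\eps}\,C\|f\|_\infty\,2^{-\eps|j-k|}.
\end{align*}
Young's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLW}
P.~A. Cioica-Licht, E.~Lorist and P.~T. Werner,
\emph{$H^\infty$-calculus for the Dirichlet Laplacian on conical domains},
arXiv:2509.09519.

\bibitem{CT}
J.~M. Combes and L.~Thomas,
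\emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators},
Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{CSS03}
S.~Coriasco, E.~Schrohe and J.~Seiler,
\emph{Bounded imaginary powers of differential operators on manifolds with conical
singularities}, Math. Z. \textbf{244} (2003), 235--269.

\bibitem{CSS07}
S.~Coriasco, E.~Schrohe and J.~Seiler,
\emph{Bounded $H_\infty$-calculus for differential operators on conic manifolds with boundary},
Comm. Partial Differential Equations \textbf{32} (2007), 229--255.

\bibitem{DSS}
R.~Denk, J.~Saal and J.~Seiler,
\emph{Bounded $H_\infty$-calculus for pseudodifferential Douglis--Nirenberg systems of mild
regularity}, Math. Nachr. \textbf{282} (2009), 386--407.

\bibitem{GKM}
J.~B. Gil, T.~Krainer and G.~A. Mendoza,
\emph{Resolvents of elliptic cone operators}, J. Funct. Anal. \textbf{241} (2006), 1--55.

\bibitem{KW}
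P.~C. Kunstmann and L.~Weis,
\emph{Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and
$H^\infty$-functional calculus}, Lecture Notes in Math. 1855, Springer, 2004, 65--311.

\bibitem{RS}
N.~Roidos and E.~Schrohe,
\emph{Bounded imaginary powers of cone differential operators on higher order Mellin--Sobolev
spaces and applications to the Cahn--Hilliard equation},
J. Differential Equations \textbf{257} (2014), 611--637.

\bibitem{RSS}
N.~Roidos, E.~Schrohe and J.~Seiler,
\emph{Bounded $H_\infty$-calculus for boundary value problems on manifolds with conical
singularities}, J. Differential Equations \textbf{297} (2021); arXiv:1906.03701.

\bibitem{SS}
E.~Schrohe and J.~Seiler,
\emph{Bounded $H_\infty$-calculus for cone differential operators},
J. Evol. Equ. \textbf{18} (2018), 1395--1425. Numbering as in arXiv:1706.07232.

\bibitem{See}
R.~T. Seeley,
\emph{Complex powers of an elliptic operator},
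Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967, 288--307.

\bibitem{Shu}
M.~A. Shubin,
\emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Tay}
M.~E. Taylor,
\emph{Pseudodifferential Operators}, Princeton University Press, 1981.

\bibitem{Tri}
H.~Triebel,
\emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
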